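# A sharp mass gap for spherical black holes in $N=2$ gauged supergravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a lower bound on the mass of any spherically symmetric black hole in two-derivative $D=4$ $N=2$ gauged supergravity, in terms of its horizon area and central charge. The vector multiplets, hypermultiplets and gauging are arbitrary, and the solution may be time dependent. In AdS$_4$ of radius $1/g$, a horizon of radius $r_h$ raises the mass above the BPS bound by at least $g^2r_h^3/2$. This gap is attained for every $r_h$, and only by Reissner–Nordström–AdS. It follows that no hypermultiplet gauging evades Hristov's no-go theorem for static BPS black holes in AdS$_4$. We prove the analogous bound in five dimensions.

## 1 Introduction

Asymptotically AdS$_4$ solutions of $N=2$ gauged supergravity are subject to the BPS bound $M\geq|Q|+g|\vec J|$, where $Q$ is the R-charge. Hristov [1] derived these charges for general matter couplings and asked whether a static spherical black hole can saturate the bound. The known solutions with $M=|Q|$ are naked singularities [2, 3] or horizonless bubbles [4].

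By comparing superalgebras, chapter 10 of [1] excluded such black holes in theories without hypermultiplets. With hypermultiplets the argument leaves room for a flow from a Bertotti–Robinson horizon to AdS$_4$. Constructing or excluding this flow was posed there as an open problem.

Here we exclude it, and determine how close to the BPS bound a spherical black hole can come. Let $Z_\infty$ be the complex graviphoton charge at infinity, so that $Q=\mathrm{Re}\,Z_\infty$, and let $4\pi r_h^2$ be the area of the outermost apparent horizon. Our main result is the following.

- If $|Z_\infty|\leq r_h$, then
$$M\geq \frac{r_h}{2}+\frac{|Z_\infty|^2}{2r_h}+\frac{g^2r_h^3}{2}. \tag{1.1}$$
- If $|Z_\infty|\geq r_h$, then
$$M\geq |Z_\infty|+\frac{g^2r_h^3}{2}. \tag{1.2}$$

Since (1.1) implies (1.2), the second inequality holds in all cases. We assume no Killing spinor, staticity or energy condition.

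These are inequalities of Penrose type. Under the dominant energy condition such inequalities are known in spherical symmetry [5], also with a cosmological constant [6, 7] and with charge [8]. A recent preprint treats neutral AdS data without symmetry, under the same condition [9]. The tachyonic scalars of gauged supergravity violate that condition, and for general potentials the inequality is false [7]. Versions for static solutions with Schwarzschild–AdS fall-off were obtained in [10], and a holographic argument was given in [11].

The closest earlier result is due to Engelhardt and Nally [12]. They proved the uncharged spherical inequality for Einstein–scalar theories whose potential is bounded below in terms of a superpotential (see also [13]). When the gauge fields vanish, (1.1) is essentially their theorem, and we claim nothing new in that case.

The BPS question requires gauge fields, together with scalars that are both charged and tachyonic. Charge outside the horizon can invalidate the usual charged Penrose inequality even in flat space [14]. Our new ingredient is a local estimate that controls the variation of the central charge and of the superpotential together. It combines into one inequality the conditions behind the positivity theorems of Gibbons and Hull and of Boucher and Townsend [15].

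### Plan of this paper

Section 2 collects the supergravity identities we need. Section 3 proves the local estimate, and section 4 integrates it to the mass bound and finds the cases of equality. Section 5 contains the no-go theorem and examples, and section 6 treats five dimensions. One special geometry computation is left to the appendix.

## 2 $D=4$ $N=2$ gauged supergravity

### 2.1 The lagrangian

We consider the general electrically gauged theory [1, 16], with signature $(-+++)$ and the normalisations of [17]. The gauge coupling is absorbed in the Killing vectors and moment maps. We assume no prepotential, so dyonic gaugings are included after a symplectic rotation [18]. The bosonic lagrangian is the four-form

$$\mathbf L=*\left(\tfrac12R-V\right)-g_{i\bar\jmath}\,Dz^i\wedge *D\bar z^{\bar\jmath}-h_{uv}\,Dq^u\wedge *Dq^v+\tfrac12F^\Lambda\wedge G_\Lambda+\mathbf L_{CS}. \tag{2.1}$$

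Here $Dz^i=dz^i+A^\Lambda k^i_\Lambda$, $Dq^u=dq^u+A^\Lambda\tilde k^u_\Lambda$ and $G_\Lambda=R_{\Lambda\Sigma}F^\Sigma+I_{\Lambda\Sigma}*F^\Sigma$. The period matrix is $\mathcal N_{\Lambda\Sigma}=R_{\Lambda\Sigma}+iI_{\Lambda\Sigma}$, and $\mathbf L_{CS}$ is the Chern–Simons-like term required by gauge invariance.

Let $\mathcal V=(L^\Lambda,M_\Lambda)$ be the symplectic section, with $\mathcal V_i=D_i\mathcal V$ and $f_i^\Lambda=D_iL^\Lambda$. We define

$$P^x=L^\Lambda P^x_\Lambda,\qquad W^2=P^x\bar P^x,\qquad w^i=\bar L^\Lambda k^i_\Lambda,\qquad \kappa^u=L^\Lambda\tilde k^u_\Lambda .$$

With norms taken in the scalar metrics, and a sum over $x$ understood, the potential is

$$V=|w|^2+4|\kappa|^2+|D_iP^x|^2-3W^2. \tag{2.2}$$

We use the following standard relations [1, 16, 17]:

$$M_\Lambda=\mathcal N_{\Lambda\Sigma}L^\Sigma,\qquad D_iM_\Lambda=\bar{\mathcal N}_{\Lambda\Sigma}f_i^\Sigma,\qquad g^{i\bar\jmath}f_i^\Lambda\bar f_{\bar\jmath}^\Sigma+\bar L^\Lambda L^\Sigma=-\tfrac12I^{\Lambda\Sigma}, \tag{2.3}$$

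$$L^\Lambda k_\Lambda^i=0,\qquad D_uP^x_\Lambda=2h_{uv}(J^x\tilde k_\Lambda)^v . \tag{2.4}$$

The $J^x$ are the three almost complex structures of the quaternionic manifold.

### 2.2 The graviphoton

The graviphoton and matter field strengths are

$$T=L^\Lambda G_\Lambda-M_\Lambda F^\Lambda=L^\Lambda I_{\Lambda\Sigma}(*F^\Sigma-iF^\Sigma),$$

$$T_i=f_i^\Lambda G_\Lambda-D_iM_\Lambda F^\Lambda=f_i^\Lambda I_{\Lambda\Sigma}(*F^\Sigma+iF^\Sigma). \tag{2.5}$$

In particular $*T_i=iT_i$. From now on $D$ is covariant under gauge, Kähler and $SU(2)$ transformations. The Bianchi identities and Maxwell equations are

$$DF^\Lambda=0,\qquad DG_\Lambda=*\left(g_{i\bar\jmath}k^i_\Lambda D\bar z^{\bar\jmath}+g_{i\bar\jmath}\bar k^{\bar\jmath}_\Lambda Dz^i+2h_{uv}\tilde k^u_\Lambda Dq^v\right).$$

Using $D\mathcal V=\mathcal V_i\,Dz^i$ and (2.4), and writing $\bar w_i=g_{i\bar\jmath}\bar w^{\bar\jmath}$, we obtain

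$$DT=Dz^i\wedge T_i+*\left(\bar w_iDz^i+2h(\kappa,Dq)\right), \tag{2.6}$$

$$DP^x=D_iP^x\,Dz^i+2h(J^x\kappa,Dq). \tag{2.7}$$

The two-form $T$ is charged only under the gauged Kähler $U(1)$ connection. As shown in the appendix, the curvature of this connection can be written as

$$\mathcal F=2\,\mathrm{Re}(w^iT_i)-ig_{i\bar\jmath}\,Dz^i\wedge D\bar z^{\bar\jmath}. \tag{2.8}$$

## 3 Spherically symmetric solutions

### 3.1 Quasi-local mass and charge

We call a smooth solution spherically symmetric if its metric has the form

$$ds^2=ds_2^2+r^2d\Omega_2^2,$$

with $r$ a function on the two-dimensional orbit space, and if all tensors built from the fields that are invariant under the local internal symmetries are also rotation invariant. The fields themselves need only be invariant up to gauge transformations, so non-abelian hedgehogs are allowed.

Let $e_2,e_3$ be an oriented orthonormal frame on the spheres. To each sphere we assign

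$$Z=r^2\,T(e_2,e_3),\qquad \mathcal M=\frac r2\left(1-|\nabla r|^2+\frac{|Z|^2}{r^2}+W^2r^2\right). \tag{3.1}$$

On Reissner–Nordström–AdS (RN-AdS), $\mathcal M$ and $|Z|$ are the mass and charge parameters and $W=g$.

For the rest of this section we work in the untrapped region, where $U^2\equiv|\nabla r|^2>0$. We set $e_1=\nabla r/U$ and complete it to a positively oriented orthonormal frame $e_0,\dots,e_3$. The two outward null vectors are

$$\ell=e_1+s\,e_0,\qquad s=\pm1,\qquad \ell(r)=U .$$

Our Hodge convention is $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\,e^{0123}$. For any one-form $j$ and two-form $F$ it gives

$$(*j)(\ell,e_2,e_3)=-s\,j(\ell),\qquad (*F)(\ell,e_2)=-s\,F(\ell,e_3). \tag{3.2}$$

Let $\Theta$ be the stress tensor and $m=\frac r2(1-|\nabla r|^2)$ the Misner–Sharp mass. With indices on the orbit space, the Einstein equations imply $\nabla_am=\frac12r^2(\Theta_{ab}-g_{ab}\Theta^c{}_c)\nabla^br$ [5]. Hence

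$$\ell(m)=\tfrac12r^2U\,(\Theta_{00}+s\,\Theta_{01}). \tag{3.3}$$

The vector fields contribute to $\Theta_{00}+s\Theta_{01}$ the expression $-\frac12I_{\Lambda\Sigma}(u^\Lambda u^\Sigma+\tilde u^\Lambda\tilde u^\Sigma)$, summed over the two choices $(u,\tilde u)=(F,*F)(e_2,e_3)$ and $(u,\tilde u)=(F,*F)(\ell,e_2)$. By (2.3) and (2.5), each term equals $|T|^2+|T_i|^2$ evaluated on the same pair of vectors. Adding the scalars, we find

$$\Theta_{00}+s\,\Theta_{01}=\frac{|Z|^2}{r^4}-3W^2+\rho_s ,$$

where, with $C_i=T_i(\ell,e_2)$,

$$\begin{aligned}\rho_s={}&|D_\ell z|^2+|D_2z|^2+|D_3z|^2+|T_{i\,23}|^2+|C_i|^2+|w|^2+|D_iP^x|^2\\&+|D_\ell q|^2+|D_2q|^2+|D_3q|^2+4|\kappa|^2+|T(\ell,e_2)|^2 .\end{aligned} \tag{3.4}$$

Equation (3.3) then becomes

$$\ell(\mathcal M)=\tfrac12r^2U\rho_s+\frac1r\,\mathrm{Re}(\bar Z\,D_\ell Z)+r^3\,\mathrm{Re}(\bar P^xD_\ell P^x). \tag{3.5}$$

The last two terms have no definite sign, so $\mathcal M$ need not be monotonic.

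### 3.2 A local bound

**Lemma.** *For both signs $s$,*

$$\left(\frac{|D_\ell Z|^2}{r^4}+|D_\ell P^x|^2\right)^{1/2}\leq\frac{\rho_s}{2}. \tag{3.6}$$

*Proof.* Consider first the open set where $Z\neq0$. The forms $\bar Z\,DZ$ and $\bar Z\,T$ are gauge and Kähler invariant, and therefore rotation invariant. Since $S^2$ carries no invariant one-form, $Z$ is covariantly constant on each sphere. This gives

$$\mathcal F_{23}=0. \tag{3.7}$$

For the same reason $T$ has no components with exactly one leg on the sphere. It follows that $DT(\ell,e_2,e_3)=D_\ell Z/r^2$.

We now evaluate (2.6) on $(\ell,e_2,e_3)$. From (3.2) and $*T_i=iT_i$ we have $T_i(\ell,e_3)=-isC_i$, and so

$$\frac{D_\ell Z}{r^2}=a_i\,D_\ell z^i+C_i\,b^i-2s\,h(\kappa,v),$$

where

$$a_i=T_{i\,23}-s\,\bar w_i,\qquad b^i=D_3z^i+is\,D_2z^i,\qquad v=D_\ell q .$$

The cross term in $|a|^2$ is $-2s\,\mathrm{Re}(w^iT_{i\,23})$. The cross term in $|b|^2$ is $s\,(ig_{i\bar\jmath}Dz^i\wedge D\bar z^{\bar\jmath})_{23}$. By (2.8) they add up to $-s\mathcal F_{23}$, which vanishes. Thus

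$$|a|^2+|b|^2=|T_{i\,23}|^2+|w|^2+|D_2z|^2+|D_3z|^2. \tag{3.8}$$

Together with (2.7), we have the following equality of vectors in $\mathbb C\oplus\mathbb C^3$:

$$\left(\frac{D_\ell Z}{r^2},\,D_\ell P^x\right)=(a_i,\,D_iP^x)\,D_\ell z^i+(C_ib^i,\,0)-2\big(s\,h(\kappa,v),\,h(\kappa,J^xv)\big).$$

The four real vectors $v,J^1v,J^2v,J^3v$ are mutually orthogonal and have equal length. Bessel's inequality, applied to the real and imaginary parts of $\kappa$, bounds the norm of the last term by $2|\kappa||v|$. We apply Cauchy–Schwarz to the other two terms. The left side of (3.6) is then at most

$$\begin{aligned}&|D_\ell z|\left(|a|^2+|D_iP^x|^2\right)^{1/2}+|C||b|+2|\kappa||v|\\&\qquad\leq\tfrac12\left(|D_\ell z|^2+|a|^2+|D_iP^x|^2+|C|^2+|b|^2+4|\kappa|^2+|v|^2\right).\end{aligned}$$

By (3.8) and (3.4) this is at most $\rho_s/2$.

By continuity, (3.6) holds on the closure of the set $Z\neq0$. Outside this closure $D_\ell Z=0$, and (2.7) gives directly

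$$|D_\ell P^x|\leq|D_\ell z||D_iP^x|+2|\kappa||v|\leq\rho_s/2. \qquad\square$$

The hypers source the central charge along $v$, and change the moment maps along the three orthogonal directions $J^xv$. This is why the single term $4|\kappa|^2$ in the potential controls both effects.

## 4 The mass bound

### 4.1 General analysis

By an *exterior* with inner radius $r_h\geq0$ we mean a $C^1$ radial curve $\gamma(\lambda)$, $\lambda>0$, with nonzero spacelike or null tangent, along which $r>0$ and

$$r\geq r_h,\qquad \lim_{\lambda\to0}r=r_h,\qquad \limsup_{\lambda\to0}\;r\,|\nabla r|^2\leq0 . \tag{4.1}$$

The curve may start on a marginally trapped or trapped sphere, in the infinite throat of an extremal black hole, or at a regular centre. The scalars need not converge at the inner end.

For $x,y\geq0$ we define

$$\Phi(x,y)=\max_{0\leq t\leq1}\left[tx+\tfrac12(1-t^2)y\right]=\begin{cases}\dfrac y2+\dfrac{x^2}{2y},&x<y,\\[2mm] x,&x\geq y.\end{cases}$$

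**Theorem 1.** *At every point of an exterior where $dr/d\lambda>0$,*

$$\mathcal M\geq\Phi(|Z|,r_h)+\tfrac12W^2r_h^3 . \tag{4.2}$$

*Here $\mathcal M$, $Z$ and $W$ are all evaluated at that point.*

*Proof.* We trivialise the Kähler bundle along $\gamma$ by parallel transport, so that $Z$ becomes a complex function of $\lambda$. A dot denotes the covariant derivative along $\gamma$. For a complex constant $\mu$ with $|\mu|\leq1$, set

$$\mathcal E=\mathcal M-\mathrm{Re}(\bar\mu Z)-\tfrac12(1-|\mu|^2)r_h-\tfrac12W^2r_h^3 . \tag{4.3}$$

We will show that $\mathcal E\geq0$ at the given point. Optimising over $\mu$ then gives (4.2).

Let $\chi=1-r_h^3/r^3$, which lies in $[0,1]$. Inserting (3.1) in (4.3) gives

$$\frac{2\mathcal E}{r}=\left|\frac Zr-\mu\right|^2+(1-|\mu|^2)\left(1-\frac{r_h}{r}\right)+\chi W^2r^2-|\nabla r|^2 . \tag{4.4}$$

The first three terms are non-negative, so (4.1) implies

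$$\liminf_{\lambda\to0}\mathcal E\geq0 . \tag{4.5}$$

We introduce the non-negative quantities

$$f=\left(\left|\frac Zr-\mu\right|^2+\chi^2W^2r^2\right)^{1/2},\qquad \Delta=\tfrac12(1-|\mu|^2)(r-r_h)+\tfrac12\chi W^2r_h^3 .$$

Using $(1-\chi)r^2=r_h^3/r$, equation (4.4) reads

$$|\nabla r|^2-f^2=\frac2r\,(\Delta-\mathcal E). \tag{4.6}$$

Wherever $\mathcal E<\Delta$, the sphere is therefore untrapped and $U>f$. At such points $\dot r\neq0$, because a nonzero radial vector orthogonal to the spacelike vector $\nabla r$ is timelike.

At an untrapped point with $\dot r>0$ we can write $\dot\gamma=\nu_+\ell_++\nu_-\ell_-$ with $\nu_\pm\geq0$. Put $\rho=\nu_+\rho_++\nu_-\rho_-$. From (3.5),

$$\dot{\mathcal E}=\tfrac12r^2U\rho+r^2\,\mathrm{Re}\left[\left(\frac{\bar Z}{r}-\bar\mu\right)\frac{\dot Z}{r^2}+\chi\,r\,\bar P^x\dot P^x\right].$$

The lemma and the triangle inequality bound the norm of $(\dot Z/r^2,\dot P^x)$ by $\rho/2$. Cauchy–Schwarz now gives

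$$\dot{\mathcal E}\geq\tfrac12r^2\rho\,(U-f). \tag{4.7}$$

Thus $\mathcal E$ cannot decrease outwards while $\mathcal E<\Delta$.

Suppose that $\mathcal E(\lambda_1)<0$ and $\dot r(\lambda_1)>0$. Let $(\lambda_0,\lambda_1]$ be the largest interval ending at $\lambda_1$ on which $\mathcal E<0$. On this interval $\dot r$ does not vanish, so it is positive. By (4.7), $\mathcal E\leq\mathcal E(\lambda_1)<0$ throughout the interval. This contradicts continuity if $\lambda_0>0$, and contradicts (4.5) if $\lambda_0=0$. $\square$

### 4.2 The bound at infinity and its saturation

**Theorem 2.** *Suppose that an exterior extends to $\lambda\to\infty$, with $r\to\infty$ and finite limits $\mathcal M\to M$, $|Z|\to|Z_\infty|$ and $W\to g$. Then*

$$M\geq\Phi(|Z_\infty|,r_h)+\tfrac12g^2r_h^3 . \tag{4.8}$$

*Suppose also that $g>0$, $r_h>0$, and that $\gamma$ is spacelike with $|\nabla r|^2>0$ along it. Then equality holds if and only if the data on $\gamma$ are those of an RN-AdS exterior with $|Z_\infty|\leq r_h$.*

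*Proof.* Inequality (4.8) is the limit of (4.2). An RN-AdS exterior with $|Z_\infty|\leq r_h$ saturates it because $U(r_h)=0$.

Conversely, assume equality. The additional hypotheses give $\dot r>0$ and $\nu_\pm>0$ everywhere. Choose $\lambda_n\to\infty$ such that $Z(\lambda_n)$ converges, call the limit $Z_*$, and take

$$\mu=\frac{Z_*}{\max(r_h,|Z_*|)}.$$

Then $\mathcal E\geq0$ on $\gamma$, and $\mathcal E(\lambda_n)\to0$.

For large $\lambda$ we have $\Delta\geq\delta$ for some $\delta>0$. There (4.6) and (4.7) imply $\mathcal E(\lambda')\geq\min(\mathcal E(\lambda),\delta)$ for all $\lambda'>\lambda$. Hence $\mathcal E$ vanishes identically for large $\lambda$.

Let $(\lambda_0,\infty)$ be the largest half-line on which $\mathcal E=0$. At its points with $W\neq0$ we have $\Delta>0$, so $U>f$, and (4.7) forces $\rho_\pm=0$. By the lemma, $W$ is then locally constant wherever it is nonzero. It follows that $W=g$ and $\rho_\pm=0$ on the whole half-line.

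If $\lambda_0>0$, then $\Delta(\lambda_0)>0=\mathcal E(\lambda_0)$. So $\mathcal E$ is non-decreasing and non-negative near $\lambda_0$, and must also vanish just before $\lambda_0$. This is a contradiction, and therefore $\lambda_0=0$.

Every term in (3.4) now vanishes along $\gamma$. The scalars are covariantly constant, the only field strength is the radial graviphoton, and $Z$, $W$ and $\mathcal M$ are constant. These are spherical Einstein–Maxwell data with

$$|\nabla r|^2=1-\frac{2M}{r}+\frac{|Z|^2}{r^2}+g^2r^2,$$

that is, a slice of RN-AdS. Finally, (4.4) at $r\to r_h$ gives $Z=\mu r_h$, so $|Z|\leq r_h$. $\square$

The part of a spherical slice outside its outermost apparent horizon is an exterior, so (1.1) and (1.2) follow.

## 5 Black holes in AdS$_4$ and the no-go theorem

### 5.1 Asymptotic charges

We first check that $M$ is the mass that appears in the superalgebra. For a static spherical metric written in the area radius, the AdS$_4$ mass formula of chapter 9 of [1] is

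$$M_{\rm susy}=\lim_{r\to\infty}\left(r+gWr^3-rNU\right),\qquad N=\sqrt{1+g^2r^2}.$$

There is an algebraic identity

$$r+gWr^3-rNU-\frac r2\left(1+W^2r^2-U^2\right)=\frac r2\left[(U-N)^2-r^2(W-g)^2\right]. \tag{5.1}$$

Bounded $\mathcal M$ and $Z$ give $U^2=1+W^2r^2+O(1/r)$, and hence

$$U-N=r(W-g)+O(|W-g|/r)+O(r^{-2}).$$

The right side of (5.1) therefore tends to zero whenever $r(W-g)^2\to0$.

An $N=2$ AdS vacuum is a critical point of $W$. It is thus enough that the scalars approach it faster than $r^{-1/4}$, which includes every fall-off allowed by the unitarity bound. We take this as part of the AdS$_4$ boundary conditions, and then $M=M_{\rm susy}$. The R-charge of [1] is $Q=\mathrm{Re}\,Z_\infty$, so $|Q|\leq|Z_\infty|$.

### 5.2 The no-go theorem

**Corollary.** *In any theory (2.1), an asymptotically AdS$_4$ spherically symmetric black hole obeys*

$$M-|Q|\geq\tfrac12g^2r_h^3 . \tag{5.2}$$

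*In particular, no static spherical black hole with nonzero horizon area preserves a supercharge of $OSp(2|4)$.*

*Proof.* The inequality follows from (4.8) and $\Phi(x,y)\geq x$.

For a static black hole, follow a slice of constant time inwards from infinity. Either it meets a first sphere with $\nabla r=0$, or $r$ decreases monotonically to the horizon radius. In the second case $|\nabla r|^2\to0$, since $\nabla r$ is orthogonal to the Killing vector that becomes null. In both cases we obtain an exterior with $r_h>0$, so $M>|Q|$.

On the other hand, spherical symmetry leaves only $M$ and $Q$ in the supercharge anticommutator. A preserved supercharge therefore requires $M=|Q|$. $\square$

The flow from a Bertotti–Robinson horizon left open in [1] thus cannot be supersymmetric, whatever the quaternionic manifold and gauging. In terms of the horizon area $A_h$, the bound reads

$$A_h\leq4\pi\left(\frac{2(M-|Q|)}{g^2}\right)^{2/3}.$$

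### 5.3 Black hole examples

Every theory with an $N=2$ AdS$_4$ vacuum contains the electric RN-AdS solutions (chapter 4 of [1]). For $Q=r_h$ their metric function is

$$U^2=\left(1-\frac{r_h}{r}\right)^2+g^2\left(r^2-\frac{r_h^3}{r}\right).$$

It is positive for $r>r_h$ and has a simple zero at $r_h$. This regular black hole has $M-Q=g^2r_h^3/2$. The gap (5.2) is therefore optimal in each such theory and for each $r_h$.

The four-charge black holes of [19] provide an independent check with running scalars. In terms of a radial coordinate $y$ and parameters $\eta>0$, $\beta_I\geq0$,

$$r^4=\prod_{I=1}^4\left(y+\eta\sinh^2\beta_I\right),\qquad U^2=\left(y^2-\eta y+g^2r^4\right)(\partial_y\ln r)^2 .$$

Their mass and charge are $M=\frac\eta8\sum_I\cosh2\beta_I$ and $Q=\frac\eta8\sum_I\sinh2\beta_I$. Put the horizon at $y=\eta\sigma$, so that $g^2r_h^4=\eta^2\sigma(1-\sigma)$, and let $x_I=e^{-2\beta_I}$. The identity

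$$x_I\left(\sigma+\sinh^2\beta_I\right)=\sigma(1-\sigma)+\left(\sigma-\tfrac12(1-x_I)\right)^2$$

gives $(x_1x_2x_3x_4)^{1/4}\,r_h\geq g^2r_h^4/\eta$. The arithmetic–geometric mean inequality then yields

$$M-Q=\frac\eta8\sum_Ix_I\geq\tfrac12g^2r_h^3 .$$

Equality requires all $x_I$ to equal $1-2\sigma$, which is the RN-AdS solution above.

### 5.4 Other asymptotics

For a Minkowski vacuum $g=0$ and the gap closes, as the existence of asymptotically flat BPS black holes requires. Inequality (4.8) still applies there, including to solutions with charged hair.

Theorem 2 also allows magnetic charge. It implies the Kostelecký–Perry bound $M\geq(Q_e^2+Q_m^2)^{1/2}$ [20] for spherical solutions with a horizon or a regular centre. Romans' cosmic dyon [2] violates that bound, but it fails (4.1) because $r|\nabla r|^2$ diverges at its singularity.

With running scalars, $M$ differs by a finite term from the mass in the magnetic AdS superalgebra [1]. There is therefore no conflict with the twisted BPS black holes of [21], on which only the latter mass vanishes.

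## 6 Black holes in $5d$

We take the gauged theory with vector multiplets and hypermultiplets in the conventions of section 2.1 of [22], with unit gauge coupling. Its scalars $\phi^x$ and $q^X$ have kinetic terms $-\frac12|D\phi|^2-\frac12|Dq|^2$. The vector kinetic matrix is $a_{IJ}=h_Ih_J+h_{xI}h^x_J$. With $K=h^IK_I^X\partial_X$, $\vec P=h^I\vec P_I$ and $\vec P_x=h_x^I\vec P_I$, the potential is

$$V=-6W^2+2|\vec P_x|^2+\tfrac34|K|^2,\qquad W=|\vec p\,|,\qquad \vec p=\sqrt{\tfrac23}\,\vec P .$$

We need the relations

$$\partial_xh^I=-\sqrt{\tfrac23}\,h_x^I,\qquad \partial_xh_I=\sqrt{\tfrac23}\,h_{xI},\qquad C_{IJK}h^K=h_Ih_J-\tfrac12h_{xI}h^x_J,$$

$$h^IK_I^x=0,\qquad D_X\vec P_I=\tfrac12(\vec JK_I)_X .$$

The Maxwell equations are

$$D(a_{IJ}*F^J)=\pm*\left(g_{XY}K_I^XDq^Y+g_{xy}K_I^xD\phi^y\right)\pm\sqrt{\tfrac23}\,C_{IJK}F^J\wedge F^K .$$

Here and below the signs $\pm$ are independent of each other, and the estimate holds for every choice.

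Let $T=h_IF^I$ and $T_x=h_{xI}F^I$. We impose $SO(4)$ symmetry in the sense of section 3.1. The gauge-invariant form $T$ then has only a $01$ component, so $T\wedge T=0$ and $dT=0$. Contracting the Maxwell equations with $h^I$ gives

$$d*T=-\sqrt{\tfrac23}\,D\phi^x\wedge*T_x\pm*\langle K,Dq\rangle\pm\tfrac1{\sqrt6}\,T_x\wedge T^x . \tag{6.1}$$

With $a,b,c$ running over the three-sphere, define

$$Z=\frac{r^3T_{01}}{\sqrt6},\qquad E_{xa}=T_x(\ell,e_a),\qquad B_{xa}=\tfrac12\epsilon_{abc}T_x(e_b,e_c).$$

By the Bianchi identity, $dT=0$ means $D\phi^x\wedge T_x=0$. Restricting to the sphere, we get $D_a\phi^xB_{xa}=0$. Evaluating (6.1) on $\ell$ and the sphere, and differentiating $\vec p$, we find

$$\frac{3\,\ell(Z)}{r^3}=\pm T_{x\,01}D_\ell\phi^x\pm E_{xa}\left(D_a\phi^x\pm B^x_a\right)\pm\sqrt{\tfrac32}\,\langle K,D_\ell q\rangle,$$

$$3\,D_\ell\vec p=-2\vec P_x\,D_\ell\phi^x+\sqrt{\tfrac32}\,\langle\vec JK,D_\ell q\rangle .$$

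The stress tensor gives $\Theta_{00}+s\Theta_{01}=3Z^2/r^6-6W^2+\rho_s$, with

$$2\rho_s=|D_\ell\phi|^2+|T_{x\,01}|^2+4|\vec P_x|^2+|E|^2+|B|^2+|D_a\phi|^2+|D_\ell q|^2+|D_aq|^2+\tfrac32|K|^2 .$$

Since $|D_a\phi\pm B_a|^2=|D_a\phi|^2+|B|^2$, the Cauchy–Schwarz and Bessel estimates of section 3.2 give

$$\left(\frac{\ell(Z)^2}{r^6}+|D_\ell\vec p\,|^2\right)^{1/2}\leq\frac{\rho_s}{3}.$$

The Misner–Sharp mass is now $m=\frac12r^2(1-|\nabla r|^2)$, and it obeys $\ell(m)=\frac13r^3U(\Theta_{00}+s\Theta_{01})$. For real $\mu\in[-1,1]$ and $\chi=1-r_h^4/r^4$ we set

$$\mathcal M=m+\frac{Z^2}{2r^2}+\frac{W^2r^4}{2},\qquad \mathcal E=\mathcal M-\mu Z-\tfrac12(1-\mu^2)r_h^2-\tfrac12W^2r_h^4,$$

$$f^2=\left(\frac Z{r^2}-\mu\right)^2+\chi^2W^2r^2,\qquad \Delta=\tfrac12(1-\mu^2)(r^2-r_h^2)+\tfrac12\chi W^2r_h^4 .$$

Equations (4.6) and (4.7) are replaced by

$$|\nabla r|^2-f^2=\frac2{r^2}(\Delta-\mathcal E),\qquad \dot{\mathcal E}\geq\tfrac13r^3\rho\,(U-f).$$

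The first of these implies (4.5). The rest of the proof of Theorem 1 uses only these two relations, and in the limit $r\to\infty$ we obtain

$$M\geq\Phi(|Z_\infty|,r_h^2)+\tfrac12g^2r_h^4\;\geq\;|Z_\infty|+\tfrac12g^2r_h^4 . \tag{6.2}$$

In this normalisation RN-AdS$_5$ has $U^2=1-2M/r^2+Z^2/r^4+g^2r^2$, and the BPS condition is $M=|Z_\infty|$. The RN-AdS$_5$ black holes with $|Z|\leq r_h^2$ saturate the first inequality. The second excludes $SO(4)$-invariant BPS black holes in AdS$_5$ for every hypermultiplet gauging.

## 7 Final remarks

The change of form at $|Z_\infty|=r_h$, or $|Z_\infty|=r_h^2$ in five dimensions, has a thermodynamic meaning. The parameter $\mu$ acts as a chemical potential, and the proof works up to its BPS value $|\mu|=1$. One should not expect the RN expression to remain a bound for all charges, since hairy black holes exist below RN extremality [23].

Choi et al. [24] conjectured that the dominant configuration in this regime of AdS$_5\times S^5$ is a black hole at unit chemical potential, with the remaining charge carried by distant BPS branes. For three equal charges and no rotation, its mass is exactly the last expression in (6.2). Our bound shows that no spherical black hole of the theories in section 6 has a larger horizon at the same mass and R-charge.

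The qualitative no-go statement can also be anticipated from the standard fact that Killing spinor bilinears are causal, as used for example in [25]. If $\partial_t\pm g\,\partial_\varphi$ are such bilinears, then $-g_{tt}\geq g^2r^2$, which leaves no room for a static horizon of finite area. That observation says nothing about solutions without Killing spinors, and so does not give the gap.

Our bounds concern the two-derivative theories and spherical symmetry. In five dimensions they do not cover tensor multiplets, squashed horizons or black rings. In AdS$_4$ with $|Z_\infty|>r_h>0$, Theorem 2 shows that (1.2) is strict, and we have not determined the infimum of the mass at fixed charge and area in a given model. Whether (5.2) holds without symmetry remains open. If it does, every supersymmetric black hole in AdS$_4$ must have $|\vec J|\geq g\,r_h^3/2$.

## A The gauged Kähler curvature

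Here we derive (2.8). Let $\langle a,b\rangle=a^\Lambda b_\Lambda-a_\Lambda b^\Lambda$ be the symplectic product and let $\mathbb F=(F^\Lambda,G_\Lambda)$, so that $T_i=\langle\mathcal V_i,\mathbb F\rangle$. Special geometry gives

$$\langle\bar{\mathcal V},\mathcal V\rangle=-i,\qquad\langle\bar{\mathcal V},\mathcal V_i\rangle=0,\qquad\langle\bar{\mathcal V}_{\bar\jmath},\mathcal V_i\rangle=ig_{i\bar\jmath}.$$

The gauge generators act on symplectic vectors by

$$(t_\Lambda a)^\Sigma=-f_{\Lambda\Pi}{}^\Sigma a^\Pi,\qquad (t_\Lambda a)_\Sigma=f_{\Lambda\Sigma}{}^\Pi a_\Pi+c_{\Lambda,\Sigma\Pi}\,a^\Pi .$$

In terms of the real Kähler moment maps $P_\Lambda$, they satisfy (appendix C of [1])

$$t_\Lambda\mathcal V=k^i_\Lambda\mathcal V_i+iP_\Lambda\mathcal V,\qquad L^\Lambda P_\Lambda=0 .$$

It follows that $P_\Lambda=\langle\bar{\mathcal V},t_\Lambda\mathcal V\rangle$ and $w^i\mathcal V_i=\bar L^\Lambda t_\Lambda\mathcal V$.

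The curvature $\mathcal F$ is defined by $D^2\mathcal V=(F^\Lambda t_\Lambda-i\mathcal F)\mathcal V$. Differentiating $\langle\bar{\mathcal V},D\mathcal V\rangle=0$ gives the familiar expression

$$\mathcal F=P_\Lambda F^\Lambda-ig_{i\bar\jmath}\,Dz^i\wedge D\bar z^{\bar\jmath}. \tag{A.1}$$

Now consider the trilinear form $\tau(a,b,c)=a^\Lambda\langle b,t_\Lambda c\rangle$. It is symmetric in its last two arguments, because $t_\Lambda$ is symplectic. It also obeys $\tau(a,a,a)=0$, because the structure constants are antisymmetric and $c_{(\Lambda,\Sigma\Pi)}=0$. Its cyclic sum therefore vanishes. Since $w^iT_i=-\tau(\bar{\mathcal V},\mathbb F,\mathcal V)$, we find

$$2\,\mathrm{Re}(w^iT_i)=-\tau(\bar{\mathcal V},\mathbb F,\mathcal V)-\tau(\mathcal V,\bar{\mathcal V},\mathbb F)=\tau(\mathbb F,\mathcal V,\bar{\mathcal V})=P_\Lambda F^\Lambda .$$

Substituting this in (A.1) gives (2.8).
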